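\documentclass{amsart}
\usepackage{enumerate,mathrsfs,fullpage,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title{A short proof of duality for compact group frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iverson's duality theorem says that a family of vectors generates a frame under a compact group exactly when the rows of certain vector-valued matrices are Riesz sequences. We prove it without Fourier analysis or orthogonality relations. The idea is to diagonalize the frame operator of the vector being tested, which always has finite trace. This shows that frame bounds are determined by the projections of the generators onto irreducible subspaces, and Schur's lemma finishes the proof. The argument preserves the exact bounds and allows infinite multiplicities, invariant subspaces, and measurable families of generators.
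\end{abstract}

\maketitle

Suppose a compact group $K$ acts unitarily on a Hilbert space, and $\A$ is a family of vectors in that space. This note concerns one question:
\begin{center}
How can the frame bounds of the orbit of $\A$ be found without integrating over $K$?
\end{center}
Iverson \cite[Theorem 6.1]{I} gave a complete answer. Decompose the space into irreducible summands, and write the members of $\A$ as the columns of a matrix with one row for each summand. The orbit is a frame with bounds $A,B$ if and only if, for each irreducible representation $\pi$, the rows of type $\pi$ form a Riesz sequence with bounds $A\dim\pi$ and $B\dim\pi$.

Our contribution is a simpler proof of that theorem. It begins with the symmetry
\[ \int_K |\langle g,\rho(\xi)f\rangle|^2\,d\xi=\int_K|\langle f,\rho(\xi)g\rangle|^2\,d\xi, \]
which lets us study the orbit of the test vector $g$ in place of the orbits of the generators. The frame operator of a single orbit is compact, so it is a positive combination of projections onto irreducible subspaces. Hence the frame inequalities need only be checked on average over each irreducible subspace. These subspaces correspond to linear combinations of rows, and the resulting condition is the Riesz inequality.

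Section \ref{sec:irr} carries out the reduction to irreducible subspaces, and Section \ref{sec:dual} deduces the duality theorem in the most general forms given in \cite{I}. Beyond basic Hilbert space and integration theory, the two sections use only Haar measure, the spectral theorem for compact operators, and Schur's lemma. Section \ref{sec:app}, which is not needed for the main proof, recovers the other two frame criteria of \cite{I} by the same method. References to \cite{I} follow the numbering of the 2015 preprint.

\section{Frame bounds and irreducible subspaces}\label{sec:irr}

Let $K$ be a second countable compact group. Its Haar probability measure $d\xi$ is invariant under translation and inversion. Let $\rho$ be a strongly continuous unitary representation of $K$ on a separable complex Hilbert space $\H_\rho$, with inner product linear in the first variable. Invariant subspaces are understood to be closed, and $P_W$ is the orthogonal projection onto $W$. An \emph{irreducible subspace} is a minimal nonzero invariant subspace. It is necessarily finite dimensional, a standard fact that also follows from Lemma \ref{lem:avg}.

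Fix a $\sigma$-finite measure space $(X,\mu)$ and a weakly measurable family $\A=\{f_x\}_{x\in X}$ in $\H_\rho$. The basic case is a countable set with counting measure. The \emph{orbit} of $\A$ is $E(\A)=\{\rho(\xi)f_x\}_{x\in X,\xi\in K}$. Expanding $\langle\rho(\xi^{-1})g,f_x\rangle$ in an orthonormal basis shows that it is jointly measurable in $x$ and $\xi$. For a vector $g$ and an irreducible subspace $W$, put
\[ Q(g)=\int_X\int_K|\langle g,\rho(\xi)f_x\rangle|^2\,d\xi\,d\mu(x),
\qquad
q(W)=\frac{1}{\dim W}\int_X\Norm{P_Wf_x}^2\,d\mu(x). \]
Both take values in $[0,\infty]$. Throughout, $A$ and $B$ are constants with $0<A\le B<\infty$. If $\A$ lies in an invariant subspace $V$, then $E(\A)$ is a \emph{(continuous) frame for $V$ with bounds $A,B$} when
\[ A\Norm{g}^2\le Q(g)\le B\Norm{g}^2\qquad(g\in V). \]

\begin{theorem}\label{thm:test}
Let $V$ be an invariant subspace containing $\A$. The following are equivalent.
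\begin{enumerate}[(i)]
\item $E(\A)$ is a frame for $V$ with bounds $A,B$.
\item $A\le q(W)\le B$ for every irreducible subspace $W\subset V$.
\end{enumerate}
\end{theorem}

The implication from (i) to (ii) is the familiar trace estimate for frame bounds; compare Eldar and B\"olcskei \cite[Proposition 3]{EB}. For finite groups, Vale and Waldron \cite[Theorem 2.8]{VW} characterize tight frames using the numbers $q(W)$ for the summands of one fixed decomposition, along with a condition on pairs of equivalent summands. Letting $W$ range over all irreducible subspaces removes the need to consider pairs.

For the converse we use the lemma below, whose ingredients are classical. The operator in its proof is the one commonly used to show that representations of compact groups decompose into finite-dimensional pieces \cite[\S5.1]{F}. It also appears in recent work of Hung and Kang \cite{HK} on detecting irreducible subrepresentations. Moving a group average onto the test vector is a standard device as well; it is done for vectors in a single irreducible summand in \cite[Section III]{CDPS}. We apply it to an arbitrary vector, and let that vector choose the irreducible subspaces.

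\begin{lemma}\label{lem:avg}
Let $V$ be an invariant subspace and let $g\in V$. There are at most countably many irreducible subspaces $W_n\subset V$ and numbers $t_n>0$ such that $\sum_n t_n=\Norm{g}^2$ and
\begin{equation}\label{eq:avg}
\int_K|\langle g,\rho(\xi)f\rangle|^2\,d\xi=\sum_n t_n\,\frac{\Norm{P_{W_n}f}^2}{\dim W_n}\qquad(f\in\H_\rho).
\end{equation}
\end{lemma}

\begin{proof}
The weak integral
\[ Sf=\int_K\langle f,\rho(\xi)g\rangle\,\rho(\xi)g\,d\xi \]
defines a bounded positive operator with range in $V$. It commutes with $\rho$ by translation invariance, and $\langle Sf,f\rangle$ equals the left side of \eqref{eq:avg} by inversion invariance. Summing $\langle Se,e\rangle$ over an orthonormal basis gives
\[ \tr S=\int_K\Norm{\rho(\xi)g}^2\,d\xi=\Norm{g}^2, \]
so $S$ is compact. Its eigenspaces for nonzero eigenvalues are therefore finite-dimensional invariant subspaces of $V$. By taking orthogonal complements repeatedly, we split each of them into an orthogonal sum of irreducible subspaces. The spectral theorem now reads $S=\sum_n\lambda_nP_{W_n}$, with $\lambda_n>0$ and $W_n\subset V$ irreducible. Set $t_n=\lambda_n\dim W_n$. Then \eqref{eq:avg} holds, and $\sum_nt_n=\tr S=\Norm{g}^2$.
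\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Assume (i), and let $w_1,\dotsc,w_d$ be an orthonormal basis of an irreducible subspace $W\subset V$. Since $P_W$ commutes with $\rho$,
\[ \sum_{k=1}^d|\langle w_k,\rho(\xi)f_x\rangle|^2=\Norm{P_W\rho(\xi)f_x}^2=\Norm{P_Wf_x}^2. \]
Integrating, we find that $q(W)$ is the mean of $Q(w_1),\dotsc,Q(w_d)$. Each of these lies in $[A,B]$, so (ii) holds.

Assume (ii), and let $g\in V$. Put $f=f_x$ in \eqref{eq:avg} and integrate over $X$. All terms are nonnegative, so
\[ Q(g)=\sum_nt_n\,q(W_n). \]
Since $\sum_nt_n=\Norm{g}^2$, this lies between $A\Norm{g}^2$ and $B\Norm{g}^2$.
\end{proof}

\section{Duality of frames and Riesz sequences}\label{sec:dual}

Let $\hat K$ be a set of representatives for the classes of irreducible unitary representations of $K$, where $\pi\in\hat K$ acts on a space $\H_\pi$ of dimension $d_\pi$. The duality theorem is stated relative to a given decomposition
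\begin{equation}\label{eq:decomp}
\H_\rho=\bigoplus_{\pi\in\hat K}\H_\pi^{\oplus m_\pi},\qquad\rho=\bigoplus_{\pi\in\hat K}\pi^{\oplus m_\pi},\qquad m_\pi\in\{0,1,2,\dotsc,\infty\}.
\end{equation}
We write $f_i^\pi\in\H_\pi$ for the component of a vector $f$ in the $i$-th copy of $\H_\pi$, and $f_{i,x}^\pi$ for that of $f_x$. The matrix $\A(\pi)=(f_{i,x}^\pi)_{i,x}$ has $m_\pi$ \emph{rows}, namely the functions
\[ r_i^\pi\colon X\to\H_\pi,\qquad r_i^\pi(x)=f_{i,x}^\pi. \]
Vectors $r_i$ in a Hilbert space form a \emph{Riesz sequence with bounds $a,b$} if $a\Norm{c}^2\le\Norm{\sum_ic_ir_i}^2\le b\Norm{c}^2$ for all finitely supported $c\in\ell^2$.

\begin{theorem}[Iverson]\label{thm:dual}
The following are equivalent.
\begin{enumerate}[(i)]
\item $E(\A)$ is a frame for $\H_\rho$ with bounds $A,B$.
\item For each $\pi\in\hat K$, the rows of $\A(\pi)$ lie in $L^2(X;\H_\pi)$ and form a Riesz sequence there with bounds $d_\pi A,d_\pi B$.
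\end{enumerate}
\end{theorem}

When $X$ is a countable set $I$ with counting measure, $L^2(X;\H_\pi)=\H_\pi^{\oplus I}$ and this is \cite[Theorem 6.1]{I}. For general $X$ it is \cite[Corollary 6.9]{I}.

There is also a version for subspaces \cite[Theorems 6.6 and 6.8]{I}. A \emph{range function} $J$ assigns to each $\pi\in\hat K$ a closed subspace $J(\pi)\subset\ell^2_{m_\pi}$. It determines the space
\[ V_J=\{g\in\H_\rho:(\langle v,g_i^\pi\rangle)_i\in J(\pi)\text{ for all }\pi\in\hat K\text{ and }v\in\H_\pi\}. \]
This space is closed, and replacing $v$ by $\pi(\xi^{-1})v$ shows that it is invariant.

\begin{theorem}[Iverson]\label{thm:sub}
Let $J$ be a range function with $\A\subset V_J$. The following are equivalent.
\begin{enumerate}[(i)]
\item $E(\A)$ is a frame for $V_J$ with bounds $A,B$.
\item For each $\pi\in\hat K$ and $c\in J(\pi)$,
\begin{equation}\label{eq:riesz}
d_\pi A\Norm{c}^2\le\int_X\Big\Vert\sum_ic_if_{i,x}^\pi\Big\Vert^2d\mu(x)\le d_\pi B\Norm{c}^2.
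\end{equation}
\end{enumerate}
\end{theorem}

The series in \eqref{eq:riesz} converges absolutely for every $x$, by the Cauchy--Schwarz inequality.

We know of two earlier routes to these statements. Iverson, extending the case of finite tight frames in \cite{VW}, expands $\langle g,\rho(\xi)f\rangle$ as a fourfold series in the Peter--Weyl basis, applies Parseval's identity, and reassembles the result, with estimates to justify the rearrangements. Alternatively, one can compute the frame operator of $E(\A)$ block by block, using the formula for a group average as a sum of partial traces. That formula is an operator form of the orthogonality relations. It is used to normalize covariant quantum measurements in \cite[Section III]{CDPS} and \cite[Section 3.3]{CHPT}.

Both routes evaluate the cross terms between every two summands of \eqref{eq:decomp}. With Theorem \ref{thm:test} there are no cross terms to evaluate, and the frame operator of $E(\A)$ is never constructed or shown to be bounded. The integration over $K$ is already finished, and all that remains is to list the irreducible subspaces.

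The list is well known. For a unit vector $c\in\ell^2_{m_\pi}$, define
\[ U_{\pi,c}\colon\H_\pi\to\H_\pi^{\oplus m_\pi}\subset\H_\rho,\qquad U_{\pi,c}u=(\overline{c_i}\,u)_i, \]
and let $W_{\pi,c}=\ran U_{\pi,c}$.

\begin{lemma}\label{lem:irr}
The irreducible subspaces of $\H_\rho$ are exactly the spaces $W_{\pi,c}$. Moreover, $W_{\pi,c}\subset V_J$ if and only if $c\in J(\pi)$, and
\begin{equation}\label{eq:q}
q(W_{\pi,c})=\frac1{d_\pi}\int_X\Big\Vert\sum_ic_if_{i,x}^\pi\Big\Vert^2d\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
A subspace is irreducible exactly when it is the range of an isometry $U\colon\H_\pi\to\H_\rho$ intertwining some $\pi\in\hat K$ with $\rho$. Each $U_{\pi,c}$ is such an isometry. Conversely, each coordinate of such a $U$ is an intertwiner $\H_\pi\to\H_\sigma$ with $\sigma\in\hat K$. By Schur's lemma it is zero if $\sigma\ne\pi$ and a scalar if $\sigma=\pi$. Thus $Uu=(\overline{c_i}u)_i$ for some scalars $c_i$, and $\Norm{c}=1$ because $U$ is isometric.

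If $g=U_{\pi,c}u$, then $(\langle v,g_i^\pi\rangle)_i=\langle v,u\rangle c$, which proves the assertion about $V_J$. Finally, $\dim W_{\pi,c}=d_\pi$, $\Norm{P_{W_{\pi,c}}f}=\Norm{U_{\pi,c}^*f}$, and $U_{\pi,c}^*f=\sum_ic_if_i^\pi$. This gives \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By homogeneity, it is enough to require \eqref{eq:riesz} for unit vectors $c\in J(\pi)$. By Lemma \ref{lem:irr}, that is condition (ii) of Theorem \ref{thm:test} for $V=V_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Take $J(\pi)=\ell^2_{m_\pi}$ in Theorem \ref{thm:sub}. Then (i) holds if and only if \eqref{eq:riesz} holds for all $\pi$ and all $c\in\ell^2_{m_\pi}$. Condition (ii) is the same statement for finitely supported $c$; the coordinate vectors account for square integrability of the rows. So (i) implies (ii).

Assume (ii) and let $c\in\ell^2_{m_\pi}$. By the upper Riesz bound, the partial sums of $\sum_ic_ir_i^\pi$ are Cauchy in $L^2(X;\H_\pi)$. Their limit agrees almost everywhere with their pointwise limit $x\mapsto\sum_ic_if_{i,x}^\pi$. Hence \eqref{eq:riesz} passes from the truncations of $c$ to $c$ itself.
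\end{proof}

\begin{rem}
Section \ref{sec:irr} is valid without change for orthogonal representations on real Hilbert spaces. Complex scalars are needed only for Schur's lemma, and Theorem \ref{thm:dual} can fail without them. For example, let $SO(2)$ act diagonally on $\R^2\oplus\R^2$, let $R$ be rotation through a right angle, and take $f=(e,Re)$ with $\Norm{e}=1$. The two rows are orthonormal, yet $f$ is orthogonal to the irreducible subspace $\{(v,-Rv):v\in\R^2\}$.
\end{rem}

\section{Applications to translates and brackets}\label{sec:app}

Two further frame criteria are proved in \cite{I}, separately from the duality theorem. We show that they also follow from Theorem \ref{thm:test}.

For the first, let $\M_\pi$, $\pi\in\hat K$, be separable Hilbert spaces, and give $B(\H_\pi,\M_\pi)$ the inner product $\langle F,F'\rangle=d_\pi\tr((F')^*F)$. Let $K$ act on $\H_\rho=\bigoplus_\pi B(\H_\pi,\M_\pi)$ by
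\[ (\rho(\xi)F)(\pi)=F(\pi)\pi(\xi^{-1}). \]
Fix an orthonormal basis $\{e_k^\pi\}_k$ of each $\H_\pi$.

\begin{cor}\label{cor:zak}
Let $\A=\{F_j\}_{j\in I}$ be a countable family in this space. The following are equivalent.
\begin{enumerate}[(i)]
\item $E(\A)$ is a frame for its closed span $V$ with bounds $A,B$.
\item For each $\pi\in\hat K$, $\{F_j(\pi)e_k^\pi\}_{j,k}$ is a frame for its closed span $J(\pi)\subset\M_\pi$ with bounds $A,B$.
\end{enumerate}
\end{cor}

Iverson's Zak transform puts left translation by a compact subgroup $K\subset G$ in this form, with $\M_\pi=L^2(K\backslash G;\H_\pi)$. The corollary then becomes \cite[Theorem 3.3]{I}.

\begin{proof}
An orthonormal basis of $\M_\pi$ exhibits $B(\H_\pi,\M_\pi)$ as a direct sum of copies of the contragredient of $\pi$. By Lemma \ref{lem:irr}, the irreducible subspaces are the spaces $W=B(\H_\pi,\C u)$ with $u\in\M_\pi$ a unit vector. Since $\Norm{P_WF}^2=d_\pi\sum_k|\langle u,F(\pi)e_k^\pi\rangle|^2$, we have
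\[ q(W)=\sum_{j,k}|\langle u,F_j(\pi)e_k^\pi\rangle|^2. \]
The invariant subspace $V'=\bigoplus_\pi B(\H_\pi,J(\pi))$ contains $V$, and it contains $W$ exactly when $u\in J(\pi)$. If $V'\ominus V$ were nonzero, it would contain some $W$, by Lemma \ref{lem:avg}. Then $q(W)=0$, so the unit vector $u\in J(\pi)$ would be orthogonal to $J(\pi)$. Hence $V=V'$, and Theorem \ref{thm:test} gives the equivalence.
\end{proof}

The second criterion, \cite[Theorem 4.3]{I}, concerns a single vector $f$ in any representation $\rho$. It is phrased in terms of the \emph{bracket}
\[ [f,f](\pi)=\int_K\langle f,\rho(\xi)f\rangle\,\pi(\xi^{-1})\,d\xi\qquad(\pi\in\hat K). \]
To evaluate this Fourier transform, and for no other purpose, we use the Schur orthogonality relations \cite[\S5.2]{F}. For $\sigma,\pi\in\hat K$, they say that $\int_K\langle\sigma(\xi)a,b\rangle\langle u,\pi(\xi)v\rangle\,d\xi$ equals $d_\pi^{-1}\langle a,v\rangle\langle u,b\rangle$ if $\sigma=\pi$, and is zero otherwise.

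\begin{cor}
For $f\in\H_\rho$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\{\rho(\xi)f\}_{\xi\in K}$ is a frame for its closed span with bounds $A,B$.
\item Every nonzero eigenvalue of every $[f,f](\pi)$ belongs to $[A,B]$.
\end{enumerate}
\end{cor}

\begin{proof}
Replace $\H_\rho$ by the closed span of the orbit, and decompose it as in \eqref{eq:decomp}. Define $L_\pi\colon\ell^2_{m_\pi}\to\H_\pi$ by $L_\pi c=d_\pi^{-1/2}\sum_ic_if_i^\pi$, so that $q(W_{\pi,c})=\Norm{L_\pi c}^2$. Since $f$ is cyclic, it is orthogonal to no irreducible subspace. Thus $L_\pi$ is injective, and in particular $m_\pi\le d_\pi$. By Theorem \ref{thm:test}, (i) holds if and only if the eigenvalues of every $L_\pi^*L_\pi$ lie in $[A,B]$. These are exactly the nonzero eigenvalues of $L_\pi L_\pi^*$.

The series $\langle\rho(\xi)f,f\rangle=\sum_{\sigma,i}\langle\sigma(\xi)f_i^\sigma,f_i^\sigma\rangle$ converges uniformly, so for $u,v\in\H_\pi$,
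\[ \int_K\langle\rho(\xi)f,f\rangle\langle\pi(\xi^{-1})u,v\rangle\,d\xi=\frac1{d_\pi}\sum_i\langle u,f_i^\pi\rangle\langle f_i^\pi,v\rangle=\langle L_\pi L_\pi^*u,v\rangle. \]
Realize the contragredient $\overline\pi$ by conjugating the matrix entries of $\pi$ in an orthonormal basis. The last identity then says that $[f,f](\overline\pi)$ is the entrywise conjugate of the self-adjoint matrix $L_\pi L_\pi^*$, so the two have the same eigenvalues. As $\pi\mapsto\overline\pi$ permutes the classes of irreducible representations, (i) is equivalent to (ii).
\end{proof}

\end{document}
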